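# Twisting Type II Einstein Spacetimes: Complete Reduction for Two Killing Vectors and Exact Solutions with a Free Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Finley obtained a nonlinear ODE system for one class of twisting algebraically special Einstein spacetimes with two Killing vectors. We complete this reduction. Every such spacetime is governed either by their system, which we bring to two second-order equations, or by one further system with up to eight parameters besides the cosmological constant $\Lambda$. We then integrate a sector of the field equations without assuming a second Killing vector. If the rays cross a degenerate Killing horizon, the whole metric is given in closed form by the horizon geometry and a solution of one linear first-order equation. For each $\Lambda\neq0$ this yields explicit twisting type II metrics with an arbitrary holomorphic function, including a two-parameter family of elementary solutions of the Zhang–Finley system. On extremal Kerr–NUT–(anti-)de Sitter horizons it yields, for any $\Lambda$, type II metrics with two Killing vectors that are determined by a linear ODE and lie outside the Zhang–Finley class. The general solution of the nonlinear systems is not obtained.

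## 1. Introduction

For an algebraically special solution of $\mathrm{Ric}(g)=\Lambda g$ with twisting rays, the dependence of the metric along the rays is known. What remains is a nonlinear system on the three-dimensional space of rays [3, 6, 7]. Hill, Lewandowski and Nurowski [2] wrote this system in terms of the CR structure of that space. Most of its explicit solutions other than those of type D have $\Lambda=0$.

Kerr and Debney [4] found normal forms for the Killing vectors when $\Lambda=0$ and settled the case of at least three of them. For two Killing vectors and any $\Lambda$, Zhang and Finley [1] extended their type N ansatz [5] and arrived at a system of ODEs. Their ansatz is a sufficient condition only, and they left open whether it covers the general Kerr–Debney type II solution. Apart from types D and O, their closed-form examples with $\Lambda\ne0$ are the Leroy and MacCallum–Siklos metrics and the mass extensions of these. All of them have $\Lambda<0$ and no free function.

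Our exact solutions use the theory of degenerate horizons [8, 9]. Each solution of the horizon equation defines a non-twisting near-horizon spacetime [10]. Li and Lucietti [11] showed that its first-order transverse deformations obey a linear equation (see also [12]). Higher orders have been analysed in connection with rigidity [13, 14]. We show that in the algebraically special case the first-order deformation can be continued to an exact metric, rational in the affine parameter. To our knowledge this statement and the resulting type II families are new.

Section 2 recalls the field equations. Section 3 gives the complete reduction for two Killing vectors, Section 4 the reduction to a linear equation, and Section 5 the explicit solutions. Petrov types and comparisons are treated in the appendices. All statements are local unless a domain is specified.

## 2. CR structures and the field equations

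On the space of rays $M$, take $\mu=d\zeta$ and a real 1-form $\lambda$ with
$$d\lambda=i\mu\wedge\bar\mu+(c\mu+\bar c\bar\mu)\wedge\lambda .$$
The frame $(\partial_0,\partial,\bar\partial)$ dual to $(\lambda,\mu,\bar\mu)$ satisfies $[\partial,\bar\partial]=-i\partial_0$ and $[\partial_0,\partial]=c\partial_0$. Also $\partial\bar c=\bar\partial c$. For a real function $p\ne0$ and a complex function $n$ on $M$, put
$$b=c+\partial\log p,\qquad a=c+2\partial\log p,\qquad I=\partial b+b^2,\qquad Z=\partial\bar I-2\Lambda\bar a p^2 .$$

**Theorem 1** ([2]; we use the form in [1, Theorem 1], with $c$ eliminated in favour of $b$). *The Einstein metrics with a twisting, geodesic, shearfree null congruence $k=\partial_r$ are*
$$g=2\mathcal P^2\left[\mu\bar\mu+\lambda\,(dr+\mathcal W\mu+\bar{\mathcal W}\bar\mu+\mathcal H\lambda)\right],\tag{1}$$
*with $\mathcal P=p/\cos\frac r2$, $\mathcal W=ia(1+e^{-ir})$ and*
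$$\begin{aligned}\mathcal H={}&2\,\mathrm{Re}\!\left[np^{-4}e^{-ir}(1+e^{ir})^3\right]-(1+\cos r)\left[(\partial\bar\partial+\bar\partial\partial)\log p+2\bar\partial c\right]\\&+\sin r\,\partial_0\log p+\tfrac23\Lambda p^2(3+2\cos r),\end{aligned}$$
*where*
$$\tfrac14(\partial\bar\partial+\bar\partial\partial)p+\mathrm{Re}(\bar b\,\partial p)+\tfrac12p\left(|b|^2+3\,\mathrm{Re}\,\bar\partial b\right)=\frac{n+\bar n}{p^3}+\tfrac23\Lambda p^3,\tag{2}$$
$$(\partial+3b)(n/p^3)=0,\tag{3}$$
$$p\,(\partial+2b)Z+2i\,\partial_0(n/p^3)=0.\tag{4}$$
*When (2) and (3) hold, the left side of (4) is a real multiple of $R_{33}$, and hence is real. The Weyl scalar $\Psi_2$ equals $n(1+e^{ir})^3/(2p^6)$.*

A holomorphic change of $\zeta$ with derivative $J$ acts by [1]
$$\mu\to J\mu,\qquad \lambda\to|J|^2\lambda,\qquad p\to p/|J|,\qquad n\to n/|J|^6.\tag{5}$$

## 3. Reductions to ODEs

**Class A.** Write $\zeta=x+iz$. The Zhang–Finley ansatz, in their gauge $A(\zeta)=2$, is
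$$p=\tfrac12F_1(z),\qquad c=\tfrac12\big(C+iF_2(z)\big),\qquad n=\tfrac1{64}\big(F_3(z)+iF_4(z)\big),\tag{6}$$
with real $F_j$ and a real constant $C$. They show that (2)–(4) become
$$\begin{gathered}F_1''=F_2F_1'+\tfrac13\Lambda F_1^3+\tfrac14(3F_2'-F_2^2-C^2)F_1+F_3/F_1^3,\\ (F_3+iF_4)'=3(F_2-iC)(F_3+iF_4),\qquad \big(\tfrac{d}{dz}-2F_2\big)^2H+4C^2H=0,\end{gathered}\tag{7}$$
where $H=F_1F_1''-F_1'^2-\Lambda F_1^4-F_2'F_1^2$.

We pass to the conformal factor and twist function of the canonical frame [3], up to normalization:
$$P=F_1e^{-\int F_2},\qquad \Sigma=F_1P,\qquad h=He^{-2\int F_2},\qquad f=(F_3+iF_4)e^{-3\int F_2}.$$
The last two equations of (7) integrate to $f=f_0e^{-3iCz}$ and $h''+4C^2h=0$, so $f$ and $h$ are elementary. The definition of $H$ and the first equation of (7) become
$$PP''-P'^2=\Lambda\Sigma^2+h,\qquad P^2(\Sigma''+C^2\Sigma)+2h\Sigma+\tfrac23\Lambda\Sigma^3=4\,\mathrm{Re}f.\tag{8}$$

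**Class B.** Let $\delta\in\{0,1\}$, $\zeta=x+iy$ and $Y=1+\delta y$. For a complex function $\varphi(s)$ of a third coordinate $s$, define
$$\beta=\varphi'-\tfrac i2\delta,\qquad \varpi=\mathrm{Im}(\bar\varphi\beta)\neq0,\qquad \mathcal Z=\varphi(\bar\varphi\bar\beta)''+i\delta(\bar\varphi\bar\beta)'-2\Lambda\varpi(\bar\varphi\varpi)'.$$
With a complex constant $n_0$, the data are
$$\partial=\partial_\zeta+\frac{\varphi}{Y}\,\partial_s,\qquad p=\frac\varpi Y,\qquad n=\frac{n_0\,p^3}{Y^3\varphi^3}.\tag{9}$$
They are subject to two real ODEs:
$$\begin{aligned}|\varphi|^2\varpi''&+\big[3\,\mathrm{Re}(\bar\varphi\beta)+2\delta\,\mathrm{Im}\,\varphi\big]\varpi'\\&+\big[3\,\mathrm{Re}(\bar\varphi\varphi'')+|\beta|^2+\tfrac52\delta\,\mathrm{Im}\,\beta+\tfrac12\delta^2\big]\varpi=4\,\mathrm{Re}\frac{n_0}{\varphi^3}+\tfrac43\Lambda\varpi^3,\end{aligned}\tag{10}$$
$$\mathrm{Re}\Big[\varphi\mathcal Z'+\big(2\varphi'+\tfrac i2\delta\big)\mathcal Z-12i\,n_0\varphi'/\varphi^4\Big]=0.\tag{11}$$

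**Theorem 2.** *Let $g$ be as in Theorem 1, and let $\mathfrak g$ be a two-dimensional algebra of Killing fields preserving the direction of $k$. (This last condition is automatic unless $g$ is conformally flat.) Near each point of a dense open set, exactly one of the following holds.*

- *Some nonzero $X\in\mathfrak g$ satisfies $\nabla_Xk\propto k$. Then $g$ is in class A and is determined by (8).*
- *No such $X$ exists. Then $g$ is in class B and is determined by (10) and (11), with $\delta=0$ if $\mathfrak g$ is abelian and $\delta=1$ otherwise.*

*Conversely, each solution of either system with $p\neq0$ defines such a metric.*

*Proof.* For the screen vector $e=\partial-\mathcal W\partial_r$, the metric (1) gives
$$2g(\nabla_{\partial_0}k,e)=\mathcal P^2\big(\partial_r\mathcal W+\mathcal W\tan\tfrac r2-a\big)=0 .$$
On the screen, $\nabla k$ is invertible because the twist is nonzero. Hence, for real $X$,
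$$\nabla_Xk\propto k\iff X\zeta=0.\tag{12}$$

A Killing field $X\in\mathfrak g$ preserves this plane field and the CR structure, so $X\zeta$ is a holomorphic function of $\zeta$. It preserves $r$, since $\tan\frac r2$ is, up to sign, the ratio of expansion to twist. It preserves $p$ and $n$ up to (5), since these are read off from the screen metric and from $\Psi_2$. Conversely, every such symmetry of the data on $M$ is a Killing field of (1).

An element with $X\zeta=0$ has the form $q\partial_0$, where $q$ is real and $\partial q=cq$. The ratio of two such functions is annihilated by $\partial$, $\bar\partial$ and their commutator, so it is constant. These elements therefore span at most one dimension.

If they span one dimension, then $c,p,n$ are annihilated by $\partial_0$. Choose $\zeta$ so that a second generator has $X_2\zeta=1$. Then $c,p,n$ depend only on $z=\mathrm{Im}\,\zeta$, and $\partial\bar c=\bar\partial c$ makes $\mathrm{Re}\,c$ constant. This is (6).

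Otherwise $\mathfrak g$ acts faithfully on $\zeta$. Choose a basis with $[X_1,X_2]=\delta X_1$ and a coordinate with $X_1\zeta=1$. Then $X_2\zeta=\delta\zeta+\mathrm{const}$. The constant can be made $i$, by translating $\zeta$ if $\delta=1$ and by changing basis if $\delta=0$. With an invariant third coordinate $s$,
$$X_1=\partial_x,\qquad X_2=\delta x\,\partial_x+Y\partial_y .$$
Invariance forces $\partial$ to have the form (9), and makes $Yp$ and $N_0=Y^3n/p^3$ functions of $s$. The commutation relations give
$$\partial_0=2Y^{-2}\varpi\,\partial_s,\qquad c=Y^{-1}(\varphi'-\varphi\varpi'/\varpi-i\delta).$$
Under a change $s\to\tilde s$, the function $\varpi$ is multiplied by $d\tilde s/ds$. We can thus arrange $Yp=\varpi$.

For any function $F(s)$,
$$\partial\big(Y^{-j}F\big)=Y^{-j-1}\big(\varphi F'+\tfrac i2j\delta F\big).$$
It follows that
$$b=\frac\beta Y,\qquad a=\frac{(\varphi\varpi)'}{Y\varpi},\qquad I=\frac{(\varphi\beta)'}{Y^2},\qquad Z=\frac{\mathcal Z}{Y^3}.$$
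Equation (3) becomes $(\varphi^3N_0)'=0$, which completes (9). Equation (2), multiplied by $2Y^3$, is (10). The left side of (4) is $Y^{-5}\varpi$ times the bracket in (11). By Theorem 1 its imaginary part vanishes once (10) holds. All these steps are reversible. ∎

The system (10)–(11) has no hidden constraints. With $\varphi=e^{\varkappa+i\vartheta}$, equation (10) can be solved for $\vartheta'''$ and (11) for $\varkappa''''$, each with coefficient $|\varphi|^4$. Seven initial values and $n_0$, less a translation of $s$, leave eight parameters.

For $\delta=1$, any change of $\zeta$ preserving $\mathfrak g$ is generated by $\mathfrak g$ itself, up to a reflection. So all eight are moduli of the pair $(g,\mathfrak g)$. For $\delta=0$, a complex rescaling of $\zeta$ removes two of them, and (4) has the first integral $\varphi^2\mathcal Z+6in_0\varphi^{-2}$.

By comparison, (8) involves nine constants. Three are removed by translating $z$, rescaling $\zeta$, and rescaling $(P,\Sigma)$. Class A thus has at most six parameters.

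The general Kerr–Debney type II solution has a Killing vector that annihilates $\zeta$. By (12) and Theorem 2 it belongs to class A, which answers the question left in [1, Appendix D].

## 4. Reduction to a linear equation

Let $S$ be a surface with metric $\gamma=2m\bar m$ and Gaussian curvature $K$. Write $dm=-\alpha\wedge m$ with $\alpha$ imaginary, so that $d\alpha=K\,m\wedge\bar m$. Let $\eth,\bar\eth$ be the covariant derivatives along the frame dual to $(m,\bar m)$. For a real 1-form $\sigma=-(\tau m+\bar\tau\bar m)$, this means $d\tau-\tau\alpha=(\eth\tau)m+(\bar\eth\tau)\bar m$.

The equation of a degenerate horizon [8, 9] is $R_{AB}=2\sigma_A\sigma_B-2\nabla_{(A}\sigma_{B)}+\Lambda\gamma_{AB}$. With $\ell=-\Lambda/6$, its components are
$$\eth\tau+\tau^2=0,\qquad K+2\ell+2\,\mathrm{Re}\,\Psi=0,\qquad\text{where }\ \Psi:=2\ell-\bar\eth\tau-|\tau|^2.\tag{13}$$

The first equation and the definition of $\Psi$ say that $d\tau-\tau(\alpha+\sigma)=(2\ell-\Psi)\bar m$. Taking the exterior derivative, with $d\sigma=(\bar\Psi-\Psi)m\wedge\bar m$, gives
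$$\eth\Psi+3\tau\Psi=\tau\,(K+2\ell+2\,\mathrm{Re}\,\Psi).\tag{14}$$
On a horizon the right side vanishes. This integrability condition is known [15].

**Theorem 3.** *Let $(\gamma,\tau)$ solve (13), and let the complex function $v$ on $S$ solve the linear equation*
$$\eth v+\tau(2v-\bar v)=0.\tag{15}$$
*Put $w=1+\rho v$ and $\omega=du+\mathcal A$, where $\mathcal A$ is a 1-form on $S$ with $d\mathcal A=(v-\bar v)m\wedge\bar m$. Then, wherever $w\ne0$, the metric*
$$g=2\,\big|\bar w\,m+\rho\bar\tau\,\omega\big|^2-2\omega\Big[d\rho+\rho\sigma+\rho^2\Big(\ell+\mathrm{Re}\frac{\Psi}{w}\Big)\omega\Big]\tag{16}$$
*satisfies $\mathrm{Ric}(g)=\Lambda g$. The field $k=\partial_\rho$ is a geodesic, shearfree, repeated principal null direction, and it is twisting where $\mathrm{Im}\,v\neq0$. The hypersurface $\rho=0$ is a degenerate Killing horizon of $\partial_u$.*

*Conversely, let an Einstein metric have such a direction $k$ and a Killing field that preserves it. If this Killing field has a degenerate horizon transverse to $k$, then the metric has the form (16) near the horizon.*

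*Proof.* We use the complex form of Cartan's equations [3]. For $g=2\theta\bar\theta-2\omega\nu$, the Levi-Civita connection consists of the three complex 1-forms determined by
$$\begin{aligned}
d\theta+(\Gamma_1-\bar\Gamma_1)\wedge\theta+\Gamma_2\wedge\omega+\bar\Gamma_0\wedge\nu&=0,&&\text{(T1)}\\
d\omega-(\Gamma_1+\bar\Gamma_1)\wedge\omega+\Gamma_0\wedge\theta+\bar\Gamma_0\wedge\bar\theta&=0,&&\text{(T2)}\\
d\nu+(\Gamma_1+\bar\Gamma_1)\wedge\nu+\Gamma_2\wedge\bar\theta+\bar\Gamma_2\wedge\theta&=0.&&\text{(T3)}
\end{aligned}$$
Let $k$ be the frame vector dual to $\nu$, and put $\Omega=\nu\wedge\omega-\theta\wedge\bar\theta$. The metric is Einstein with $k$ a repeated principal direction exactly when
$$\begin{aligned}
d\Gamma_0+2\Gamma_0\wedge\Gamma_1&=(2\ell-\psi_2)\,\bar\theta\wedge\omega,&&\text{(C0)}\\
d\Gamma_1+\Gamma_2\wedge\Gamma_0&=(\ell+\psi_2)\,\Omega+\psi_3\,\bar\theta\wedge\omega,&&\text{(C1)}\\
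d\Gamma_2+2\Gamma_1\wedge\Gamma_2&=(2\ell-\psi_2)\,\theta\wedge\nu+\psi_3\,\Omega+\psi_4\,\bar\theta\wedge\omega.&&\text{(C2)}
\end{aligned}$$
Here $\psi_j$ are the Weyl scalars. If (C0) and (C1) hold, the symmetries of the Riemann tensor give (C2) up to one extra term $\Phi\,\theta\wedge\omega$. In that case $\mathrm{Ric}-\Lambda g$ is a constant multiple of $\Phi\,\omega\otimes\omega$.

*Step 1: the radial equations.* Take $\theta=\bar wm+\rho\bar\tau\omega$, and let $\nu$ be the square bracket in (16). Put $E=\bar\eth v+\bar\tau v$ and
$$\Gamma_0=v\bar m+\tau\omega,\qquad\Gamma_1=\tfrac12(\sigma+\alpha)+A\omega,\qquad\Gamma_2=Bm+G\omega,$$
$$\psi_2=\frac\Psi{w^3},\qquad\psi_3=\frac{\rho\,\bar\eth\Psi}{w^3}-\frac{3\rho^2\Psi E}{2w^4}.\tag{17}$$
The functions $A,B,G$ vanish at $\rho=0$ and satisfy
$$A_\rho=\ell+\psi_2,\qquad B_\rho=-(2\ell-\psi_2)\bar w,\qquad G_\rho=\psi_3-(2\ell-\psi_2)\rho\bar\tau.$$
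In particular $A=\ell\rho+\Psi\rho(1+w)/(2w^2)$. It follows that $\omega$ and $\Gamma_0$ are independent of $\rho$, and
$$\begin{gathered}\partial_\rho\theta=\bar\Gamma_0,\qquad\partial_\rho\nu=\Gamma_1+\bar\Gamma_1,\\ \partial_\rho\Gamma_1=(\ell+\psi_2)\omega,\qquad\partial_\rho\Gamma_2=\psi_3\omega-(2\ell-\psi_2)\theta.\end{gathered}\tag{18}$$
These relations are the contractions of the six structure equations with $k$. It remains to check the equations on the slices $\rho=\mathrm{const}$. By the *defect* of an equation we mean its left side minus its right side on such a slice.

*Step 2: (T2), (C0) and (T1).* Since $\theta=m+\rho\bar\Gamma_0$, equation (T2) reduces to $d\omega=(v-\bar v)m\wedge\bar m$. The defect of (C0) is
$$\begin{aligned}&\big[\eth v+\tau(2v-\bar v)\big]m\wedge\bar m+(\eth\tau+\tau^2)\,m\wedge\omega\\&\qquad+\big[2\ell-\Psi+2Av-(2\ell-\psi_2)w\big]\bar m\wedge\omega.\end{aligned}\tag{19}$$
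It vanishes by (15), (13) and the formula for $A$. The defect of (T1) is zero at $\rho=0$. By (18), its $\rho$-derivative is the complex conjugate of (19), so (T1) holds.

*Step 3: (C1) and (T3).* By (13), $d(\sigma+\alpha)=-2(\ell+\Psi)m\wedge\bar m$. The components of the defect of (C1) along $m\wedge\bar m$, $m\wedge\omega$ and $\bar m\wedge\omega$ are therefore
$$\begin{gathered}-(\ell+\Psi)+A(v-\bar v)+Bv+(\ell+\psi_2)|w|^2,\\ \eth A+B\tau+(\ell+\psi_2)\rho\tau(1+\bar w),\\ \bar\eth A-Gv-(\ell+\psi_2)\rho^2v\bar\tau-w\psi_3.\end{gathered}$$
All three vanish at $\rho=0$. Using $\partial_\rho\psi_2=-3v\psi_2/w$, their $\rho$-derivatives are
$$\begin{gathered}(\ell+\psi_2)(v-\bar v-v\bar w+\bar vw),\\ w^{-3}(\eth\Psi+3\tau\Psi)-3\rho\psi_2w^{-1}\big[\eth v+\tau(2v-\bar v)\big],\\ w^{-1}\big[w^{-2}\bar\eth\Psi-3\rho w^{-3}\Psi E-\partial_\rho(w^2\psi_3)\big].\end{gathered}$$
The first is identically zero. The second vanishes by (14) and (15), and the third by (17). This proves (C1).

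The defect of (T3) is zero at $\rho=0$. By (18), its $\rho$-derivative is twice the real part of the defect of (C1), so (T3) holds. The forms $\Gamma_j$ are thus the Levi-Civita connection.

*Step 4: (C2).* The contracted Bianchi identity gives $\partial_\rho(|w|^2\Phi)=0$. On the slice $\rho=0$, the forms $\Gamma_2$ and $\nu$ and the function $\psi_3$ vanish. There (C2) with its extra term reads $\psi_4\bar m\wedge\omega+\Phi m\wedge\omega=0$. Hence $\Phi\equiv0$, and $g$ is Einstein.

The form $\Gamma_0$ has no $\nu$ or $\theta$ component, so $k$ is geodesic and shearfree. The twist is read off from $d\omega$. Finally, $g(\partial_u,\cdot)=-d\rho$ at $\rho=0$ and $g(\partial_u,\partial_u)=O(\rho^2)$, so the horizon is degenerate.

*The converse.* Let $\xi$ be the Killing field. Normalize $g(k,\xi)=-1$ on the horizon, and let $\rho$ be the affine parameter measured from it. The induced metric is the pull-back of a metric $2m\bar m$ on the space $S$ of generators.

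Along the horizon choose the $\xi$-invariant null coframe with $\omega=-g(k,\cdot)$, $\nu=-g(\xi,\cdot)$ and $\theta$ restricting to $m$. Propagate it parallelly along $k$. Then (18) holds, and $\omega,\Gamma_0$ are independent of $\rho$.

On a Killing horizon, $\nabla_X\xi\propto\xi$ for every tangent $X$, so $\Gamma_2$ restricts to zero. Degeneracy makes the restriction of $\Gamma_1+\bar\Gamma_1$ a 1-form $\sigma$ on $S$. Equation (T1) identifies the restriction of $\Gamma_1-\bar\Gamma_1$ with $\alpha$. Vanishing shear gives $\Gamma_0=v\bar m+\tau\omega$, with $v,\tau$ defined on $S$. Equation (T2) then gives the stated forms of $\sigma$ and $d\omega$.

The expression (19) must now vanish. This yields (15), the first equation of (13), and $\psi_2=\Psi$ at $\rho=0$. Differentiating its last component gives $\partial_\rho\psi_2=-3v\psi_2/w$. Equation (C1) at $\rho=0$ is the second equation of (13). Integration of (18) gives (16). ∎

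## 5. Type II solutions

For $\Psi\ne0$, the metric (16) is of type II where $\mathcal D=3\psi_2\psi_4-2\psi_3^2$ is nonzero, and of type D elsewhere. Appendix A shows that
$$\mathcal D=\frac{\rho^2}{2w^6}\Big[3\Psi\bar\eth^2\Psi-4(\bar\eth\Psi)^2\Big]-\frac{3\rho^3\Psi}{2w^7}\Big[\Psi(\bar\eth E+\bar\tau E)-E\,\bar\eth\Psi\Big].\tag{20}$$

### Case 1: $\tau=0$, $\Lambda\neq0$

Here $K=\Lambda$ and $\Psi=-\Lambda/3$, and (15) is the Cauchy–Riemann equation.

**Theorem 4.** *Let $\Lambda\ne0$ and $P_0=1+\frac12\Lambda\zeta\bar\zeta$. For every holomorphic function $v(\zeta)$,*
$$\begin{gathered}g=\frac{2|1+\rho v|^2}{P_0^2}\,d\zeta\,d\bar\zeta-2\omega\,d\rho+\frac\Lambda3\rho^2\Big(1+2\,\mathrm{Re}\frac1{1+\rho v}\Big)\omega^2,\\ \omega=du+\frac{v\bar\zeta\,d\zeta+\bar v\zeta\,d\bar\zeta}{P_0}\end{gathered}\tag{21}$$
*is an Einstein metric. If $v$ is not constant, it is twisting and of type II on a dense open set. The geometry near $\rho=0$ then determines $v$ up to a real factor, an isometry of $\gamma$ and complex conjugation.*

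*This family contains the following solutions of (8), for every $C\neq0$:*
$$\Sigma=\sin Cz,\qquad h=\tfrac12\Lambda\cos2Cz,\qquad f_0=\tfrac i{12}\Lambda,\qquad PP''-P'^2=\tfrac12\Lambda.\tag{22}$$

*Proof.* Apply Theorem 3 with $m=d\bar\zeta/P_0$. The required $d\omega$ follows from $\partial_{\bar\zeta}(\bar\zeta/P_0)=P_0^{-2}$. Equation (20) gives
$$\mathcal D=-\frac{\Lambda^2\rho^3}{6w^7}\,P_0\,(P_0v''+\Lambda\bar\zeta v').$$
This vanishes on an open set only if $v'=0$. A nonconstant $v$ also has $\mathrm{Im}\,v\ne0$ on a dense open set.

For nonconstant $v$, the horizon is the only hypersurface on which the invariant $\psi_2$ equals $-\Lambda/3$. On it, $\partial_\rho\psi_2=\Lambda v$. Since $\rho$ is fixed on each ray up to a real factor, the geometry determines $\gamma$ and $v/\bar v$, up to orientation. The ratio $v/\bar v$ determines a holomorphic function up to a real constant factor.

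For (22), the first equation of (8) is $\frac12=\sin^2Cz+\frac12\cos2Cz$. The second is $\sin Cz-\frac43\sin^3Cz=\frac13\sin3Cz$. Appendix B identifies these metrics with members of (21) having nonconstant $v$. ∎

The function $P$ in (22) is elementary. With constants $\kappa\neq0$ and $z_0$,
$$P=\sqrt{\tfrac\Lambda2}\;\frac{\cosh\kappa(z-z_0)}\kappa\qquad(\Lambda>0).$$
For $\Lambda<0$, $P$ is $\sqrt{-\Lambda/2}$ times one of
$$\frac{\sinh\kappa(z-z_0)}{\kappa},\qquad z-z_0,\qquad\frac{\sin\kappa(z-z_0)}{\kappa}.$$
In the variables of [1],
$$F_1=\frac{\sin Cz}P,\qquad F_2=C\cot Cz-\frac{2P'}P,\qquad F_3+iF_4=\frac{i\Lambda}{12}\,\frac{\sin^3Cz}{P^6}\,e^{-3iCz}.$$
So (7) has a two-parameter family of elementary type II solutions for each nonzero $\Lambda$, of either sign.

The family (21) also has members that are regular on large domains. Take $\Lambda<0$ and any $v$ with $\mathrm{Re}\,v>0$ on the disc $P_0>0$. For $\rho\ge0$ we have $|w|\ge1$ and $\mathrm{Re}(1/w)>0$. The metric is then smooth for all $\rho\geq0$, the field $\partial_u$ is timelike for $\rho>0$, and the horizon sections are complete hyperbolic planes.

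### Case 2: extremal Kerr–NUT–(anti-)de Sitter horizons

Here $(x,y)$ are coordinates on $S$, unrelated to those of Section 3. For real constants $r_0,\epsilon,N$, put
$$\begin{gathered}\chi=r_0+iy,\qquad M_0=r_0\big(\epsilon-\tfrac23\Lambda r_0^2\big)+iN\ne0,\\ \Delta=-\tfrac13\Lambda y^4-\epsilon y^2+2Ny+r_0^2(\epsilon-\Lambda r_0^2).\end{gathered}$$
Where $\Theta=\Delta/|\chi|^2$ is positive, the horizon data [8, 9] are
$$m=\frac1{\sqrt2}\Big(\frac{dy}{\sqrt\Theta}+i\sqrt\Theta\,dx\Big),\qquad\tau=\frac{\eth\chi}\chi=\frac{i\sqrt{\Theta/2}}{\chi},\qquad\Psi=-\frac{M_0}{\chi^3}.\tag{23}$$

We check (13) in our conventions. The Hessian of $y$ is $\frac12\Theta'\gamma$, so $\eth^2\chi=\bar\eth^2\chi=0$. This gives the first equation. The value of $\Psi$ follows from the polynomial identity
$$\Delta+\tfrac i2\chi\Delta'=\bar\chi\big(M_0-\tfrac13\Lambda\chi^3\big).\tag{24}$$
Since $\eth\Psi=-3\tau\Psi$ and $\tau\ne0$, the second equation of (13) follows from (14).

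Now write
$$v=\frac{V}{\chi^2\bar\chi},\qquad V=U+i|\chi|^2Q,$$
with $U,Q$ real. Equation (15) becomes $V_y-iV_x/\Theta=2\chi Q$, that is,
$$U_x=\Delta Q_y,\qquad U_y=2r_0Q-|\chi|^4Q_x/\Delta.\tag{25}$$
This system is solvable for $U$ exactly when
$$(\Delta Q_y)_y+\frac{|\chi|^4}{\Delta}Q_{xx}-2r_0Q_x=0.\tag{26}$$
No further integration is needed, because (25) shows that
$$\omega=du+\frac U{|\chi|^2}\,dx-\frac{|\chi|^2Q}\Delta\,dy\tag{27}$$
has the required derivative $2\,\mathrm{Im}\,v\;dy\wedge dx$. Every solution of the linear equation (26) therefore gives an Einstein metric (16).

**Theorem 5.** *Let $\Lambda$ be arbitrary, let $\kappa\neq0$ be real, and let $q(y)\not\equiv0$ be a real solution of*
$$(\Delta q')'+\Big(\frac{\kappa^2|\chi|^4}{\Delta}-2r_0\kappa\Big)q=0.\tag{28}$$
*Put $Q=e^{\kappa x}q$ and $U=\Delta Q_y/\kappa$. Then (16), with (23) and (27), is an Einstein metric with the non-commuting Killing vectors*
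$$\partial_u,\qquad\partial_x+\kappa(u\partial_u-\rho\partial_\rho).$$
*It is twisting and of type II on a dense open set. It belongs to class B and is not locally isometric to any metric of class A.*

The Einstein equations follow from Theorem 3 and (26). The second vector field is Killing because it preserves $m$, $\tau$, $\rho v$, $\rho\omega$ and $\omega\,d\rho$. The remaining claims are proved in Appendix C.

For an example with $\Lambda=0$, take $r_0=\epsilon=0$ and $N=\frac12$. With $R=y^2/2$, equation (26) is
$$Q_{RR}+Q_R/R+Q_{xx}=0.$$
Each axisymmetric harmonic function in three dimensions thus gives a Ricci-flat metric. The solutions of (28) are the Bessel functions of order zero in $\kappa y^2/2$.

## 6. Conclusions

Twisting algebraically special Einstein spacetimes with two Killing vectors are described completely by (8) and by (10)–(11). The Zhang–Finley metrics form the first class, with at most six parameters besides $\Lambda$. The second class has eight when the Killing vectors do not commute.

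When the rays cross a degenerate Killing horizon, the field equations over a given horizon geometry reduce to the linear equation (15). The resulting metrics (16) include the holomorphic family (21). They supply type II solutions in both classes: the elementary solutions (22) in class A, and those of Theorem 5 in class B.

We have not found the general solution of either nonlinear system. Our construction also gives nothing of type III or N, since all the Weyl scalars of (16) vanish when $\Psi\equiv0$.

## Appendix A. The scalar $\psi_4$

Integrating the equation for $G$ gives
$$G=\frac{\rho^2(\bar\eth\Psi+\bar\tau\Psi)}{2w^2}-\frac{\rho^3\Psi E}{2w^3}-\ell\bar\tau\rho^2 .$$
The $\bar m\wedge\omega$ component of (C2) is
$$w\psi_4=\bar\eth G-\bar\tau G-(2\ell-\psi_2)\rho^2\bar\tau^2-\rho^2v\bar\tau\psi_3 .$$
Using $\bar\eth\bar\tau=-\bar\tau^2$ and $\bar\eth w=\rho(E-\bar\tau v)$, we obtain
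$$\psi_4=\frac{\rho^2\bar\eth^2\Psi}{2w^3}-\frac{\rho^3\big[3E\,\bar\eth\Psi+\Psi(\bar\eth E+\bar\tau E)\big]}{2w^4}+\frac{3\rho^4\Psi E^2}{2w^5}.$$
Together with (17), this gives (20).

## Appendix B. The metrics (22)

We use $\mathcal H$ as in Theorem 1. (The term $F_4\sin r$ in the concluding section of [1] is printed with the opposite sign.) With $\zeta=x+iz$, $\vartheta=Cz$ and $t=\tan\frac r2$, define
$$m=\frac{d\zeta}{2P},\qquad v=e^{-C\bar\zeta},\qquad\rho=-e^{Cx}(\cos\vartheta+t\sin\vartheta),\qquad\omega=\frac{e^{-Cx}\sin\vartheta}{2P^2}\,\lambda .$$
The metric $2m\bar m$ has curvature $2P^2(\log P)''=\Lambda$. Moreover $\eth v=0$, $d\omega=(v-\bar v)m\wedge\bar m$, and $w=-e^{i\vartheta}(t+i)\sin\vartheta$.

Substituting (22) into Theorem 1 gives
$$2\mathcal P^2=\frac{|w|^2}{2P^2},\qquad dr+\mathcal W\mu+\bar{\mathcal W}\bar\mu=-\frac{2e^{-Cx}\,d\rho}{(1+t^2)\sin\vartheta},$$
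$$\begin{aligned}(1+t^2)P^2\mathcal H&=\frac\Lambda3\,\mathrm{Re}\frac{e^{-2i\vartheta}}w-\frac\Lambda2+\frac\Lambda6(5+t^2)\sin^2\vartheta\\&=\frac\Lambda6\rho^2e^{-2Cx}\Big(1+2\,\mathrm{Re}\frac1w\Big).\end{aligned}$$
Hence (1) equals (16) with $\tau=0$ and nonconstant $v$. This calculation also checks Case 1 independently of Theorem 3.

## Appendix C. Completion of the proof of Theorem 5

All the data are real analytic, so it suffices to exclude identical vanishing in each of the conditions below. Regard (24) as an identity for complex $y$. It gives
$$\Delta(ir_0)=2r_0M_0,\qquad\Delta(-ir_0)=2r_0\bar M_0,\qquad \Delta=y\Delta'\ \text{ at } y=-ir_0.\tag{29}$$
Consequently, if $r_0\neq0$, then $\Delta$ is not a multiple of $|\chi|^4$.

*Twist.* If $\mathrm{Im}\,v\equiv0$, then $yU=r_0|\chi|^2Q$. Inserting this in (25) gives $r_0\Delta=\kappa|\chi|^4$. This is impossible, by (29) if $r_0\neq0$ and by $\kappa\neq0$ if $r_0=0$.

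*Petrov type.* The first bracket in (20) vanishes because $\bar\eth^2\chi=0$. The second equals $\Psi|\chi|^{-2}\,\bar\eth(\bar\eth V/\chi)$. Put $D=\partial_y+i\Theta^{-1}\partial_x$. Type D then requires $D(DV/\chi)=0$.

From (25), $DV/\chi=2(Q+i\kappa\bar\chi V/\Delta)$. A second differentiation turns the condition into
$$(T-2i\Delta)\,U+i(T-4i\Delta)\,|\chi|^2Q=0,\qquad T=\bar\chi\,(2i\kappa|\chi|^2-\Delta').$$
A nonzero real pair $(U,Q)$ can satisfy this only if $|T|^2-6\Delta\,\mathrm{Im}\,T+8\Delta^2=0$, that is,
$$|\chi|^2\big(4\kappa^2|\chi|^4+\Delta'^2-12\kappa r_0\Delta\big)+2\Delta(4\Delta-3y\Delta')=0 .$$
If $r_0\ne0$, then by (29) this polynomial takes the value $8r_0^2\bar M_0^2\ne0$ at $y=-ir_0$. If $r_0=0$, its lowest term is $12N^2y^2\neq0$. So the metric is of type II on a dense open set.

*Comparison with class A.* By Theorem 2, a class A metric has a nonzero Killing field $X$ with $\nabla_Xk\propto k$, which means $\Gamma_0(X)=0$. Suppose our metric has such a field. Since the repeated direction is unique in type II, $X$ preserves the rays and their affine structure. Thus $X\rho=a_0+a_1\rho$, with $a_0,a_1$ real and constant on each ray.

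The equation $X\psi_2=0$, multiplied by $w/\psi_2$, is linear in $\rho$. Its constant term gives $X\Psi=3a_0v\Psi$. On the other hand, $\Gamma_0(X)=0$ gives $\bar m(X)=-(\tau/v)\,\omega(X)$. Since $\eth\chi=\bar\eth\chi=\tau\chi$,
$$X\Psi=-3\tau\Psi\,\big(m(X)+\bar m(X)\big)=6\tau\Psi\,\mathrm{Re}(\tau/v)\,\omega(X).$$
Therefore $(\tau/v)\,\mathrm{Re}(\tau/v)\,\omega(X)$ is real.

If $\omega(X)\equiv0$, then $X$ is parallel to $k$, and $X\psi_2=0$ forces $X=0$. Otherwise $\tau/v=i\sqrt{\Theta/2}\,|\chi|^2/V$ is real or imaginary on an open set, so $U\equiv0$ or $Q\equiv0$. The second is excluded by hypothesis. The first gives $2r_0\Delta=\kappa|\chi|^4$ by (25), which is impossible as before.

No such $X$ exists. The metric is therefore not in class A, and Theorem 2 places it in class B with $\delta=1$. ∎

## References

1. X. Zhang and D. Finley, CR structures and twisting vacuum spacetimes with two Killing vectors and cosmological constant: type II and more special, arXiv:1302.3275.
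2. C. D. Hill, J. Lewandowski and P. Nurowski, Einstein's equations and the embedding of 3-dimensional CR manifolds, *Indiana Univ. Math. J.* **57** (2008) 3131, arXiv:0709.3660.
3. H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd edn, Cambridge University Press (2003).
4. R. P. Kerr and G. C. Debney, Einstein spaces with symmetry groups, *J. Math. Phys.* **11** (1970) 2807.
5. X. Zhang and D. Finley, Lower order ODEs to determine new twisting type N Einstein spaces via CR geometry, *Class. Quantum Grav.* **29** (2012) 065010.
6. V. R. Kaigorodov and V. N. Timofeev, Algebraically special solutions of the Einstein equations $R_{ij}=6\Lambda g_{ij}$, *Grav. Cosmol.* **2** (1996) 107.
7. G. Bernardi de Freitas and H. S. Reall, Algebraically special solutions in AdS/CFT, arXiv:1403.3537.
8. J. Lewandowski and T. Pawłowski, Extremal isolated horizons: a local uniqueness theorem, *Class. Quantum Grav.* **20** (2003) 587.
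9. H. K. Kunduri and J. Lucietti, Classification of near-horizon geometries of extremal black holes, *Living Rev. Relativ.* **16** (2013) 8.
10. T. Pawłowski, J. Lewandowski and J. Jezierski, Spacetimes foliated by Killing horizons, arXiv:gr-qc/0306107.
11. C. Li and J. Lucietti, Transverse deformations of extreme horizons, arXiv:1509.03469.
12. M. Kolanowski, J. Lewandowski and A. Szereszewski, Extremal horizons stationary to the second order: new constraints, arXiv:1907.00955.
13. D. Katona and J. Lucietti, Uniqueness of the extremal Schwarzschild de Sitter spacetime, *Lett. Math. Phys.* **114** (2024) 18.
14. Y. Zhou, Finite determination of Einstein metrics near degenerate Killing horizons, arXiv:2611.11495.
15. D. Dobkowski-Ryłko, W. Kamiński, J. Lewandowski and A. Szereszewski, The near horizon geometry equation on compact 2-manifolds including the general solution for $g>0$, *Phys. Lett. B* **785** (2018) 381.
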